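\documentclass[11pt,twoside,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\ca{{\mathcal A}}
\def\ck{{\mathcal K}}
\def\cs{{\mathcal S}}
\def\ls{\lesssim}
\def\supp{\mathop{\mathrm{supp}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Sharp Rectangle Test for Anisotropic\\ Singular Integrals in Product Spaces
\footnotetext{{\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B20, 42B25.
\endgraf{\it Key words and phrases.} expansive dilation, product Hardy space,
Muckenhoupt weight, modulus of smoothness, rectangle test, singular integral.}}
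\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Let $w$ be a product $A_\infty$ weight associated with $d$
expansive dilations. In this paper, we study the convolution singular integrals whose
kernels have a given joint modulus of smoothness $\omega$, which need be neither a power
nor a product of functions of one variable. For $p\in(0,1]$, we show that all of them are
bounded on the product Hardy space $H^p_w$, or from $H^p_w$ to $L^p_w$, if and only if
$\omega$ and $w$ pass an explicit test on single rectangles. A restriction on $\omega$ is
imposed only when $p=1$ and $d\ge3$. In particular, we find for every weight the exact
order of smoothness in a theorem of Li, Bownik, Yang and Zhou. For moduli of positive
order, a single-scale criterion remains valid when $p\in(1,2]$ and fails when $p>2$.
\end{minipage}
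\end{center}

\section{Introduction}\label{s1}

Singular integrals on product domains were studied by R. Fefferman and Stein \cite{fs},
and the Hardy spaces adapted to them go back to Gundy and Stein \cite{gs} and Chang and
R. Fefferman \cite{cf}. A basic difficulty of this theory, shown by Carleson's example
\cite{ca}, is that estimates on rectangles do not imply estimates on open sets. Using
Journ\'e's covering lemma \cite{j86}, R. Fefferman \cite{f87} proved that in two parameters
an operator may still be tested on rectangle atoms, provided that the test is passed with
an additional power decay. This criterion fails in three parameters \cite{j88}; substitutes
are due to Pipher \cite{pi} and Carbery and Seeger \cite{cs}.

Li, Bownik, Yang and Zhou \cite{lbyz} treated two expansive dilations and a product
$A_\infty$ weight $w$. In the notation below, their Theorem 1.2 says that, for $p\in(0,1]$,
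a product anisotropic singular integral of order $(s_1+1,s_2+1)$ is bounded on $H^p_w$ and
from $H^p_w$ to $L^p_w$ if
\begin{equation}\label{e1.1}
s_i>(q_w/p-1)\log_{\lambda_i}b_i,\qquad i=1,2.
\end{equation}
Sufficient conditions for smooth or H\"older kernels, in some cases not of convolution
type, were later found for isotropic $A_\infty$ weights \cite{dhlw,lz,lee}, for spaces of
homogeneous type \cite{hyz}, and for matrix $A_p$ weights \cite{bchyy}. Products of Dini-type
moduli appear in the $L^p$ theory of \cite{amv}. In one parameter, the relevance of the
doubling exponent of the weight is known from Str\"omberg and Torchinsky \cite{st}, and Bu,
Hyt\"onen, Yang and Yuan \cite{bhyy} obtained almost diagonal estimates which, for $p\le1$,
are sharp over all weights of a given upper dimension. We know of no necessary and
sufficient condition for an individual product weight.

The aim of this paper is to give such a condition. We allow any number of parameters and a
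joint modulus of smoothness, which prescribes the mixed smoothness of the kernel
independently of its smoothness in each variable. The condition involves one rectangle at
a time and contains no additional decay. We begin with the classes of operators.

\begin{defn}\label{d1.1}
Let $X\equiv\rr^{n_1}\times\cdots\times\rr^{n_d}$. For each $i$, let $A_i$ be a real
$n_i\times n_i$ matrix, $\lambda_i$ the least modulus of its eigenvalues, and
$b_i\equiv|\det A_i|$. We assume that $\lambda_i>1$. By \cite[Lemma 2.2]{b}, there are open
ellipsoids $B^{(i)}_t=A_i^tB^{(i)}_0$, $t\in\zz$, centered at $0$, of measure $b_i^t$, which
increase with $t$. Their translates are called {\it balls}. Fix $\sigma\in\nn$ with
$2B_0^{(i)}\subset B^{(i)}_\sigma$ for all $i$. For $k\in\zz^d$, put
$$A^k\equiv\mathrm{diag}(A_1^{k_1},\dots,A_d^{k_d}),\qquad b^k\equiv\prod_ib_i^{k_i},\qquad
B_k\equiv\prod_iB^{(i)}_{k_i}.$$
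The sets $y+B_k$ are called {\it rectangles}, and $E_ku(y)$ is the average of $u$ over
$y+B_k$. For a function denoted by a Greek letter, we write
$\varphi_k\equiv b^{-k}\varphi(A^{-k}\cdot)$.
\end{defn}

\begin{defn}\label{d1.2}
Fix $N\in\nn$. A {\it bump} on $\rr^{n_j}$ is a smooth function supported in $B_0^{(j)}$
whose derivatives of order at most $N$ are bounded by $1$. For $K\in\cs'(X)$ and
$I\subset\{1,\dots,d\}$, let $K_I$ denote any distribution in the variables $x_i$, $i\in I$,
obtained by pairing $K$, in each other variable $x_j$, with a bump composed with an integer
power of $A_j$. Convolution with $K$ is a {\it product anisotropic singular integral
operator} (PASIO) {\it of order} $\vec s\in\nn^d$ if, for some $N$ and $C$, every $K_I$ is a
function on the set where all $x_i\ne0$, and
\begin{equation}\label{e1.2}
|\partial^\alpha[K_I(A^t\cdot)](z)|\le Cb^{-t}
\end{equation}
whenever $t\in\zz^I$, $z_i\in B^{(i)}_1\setminus B^{(i)}_0$ and $|\alpha_i|=s_i$ for $i\in I$.
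For $I=\emptyset$, this means $|K_\emptyset|\le C$.
\end{defn}

For $d=2$, these are conditions (K1)--(K3) of \cite{lbyz} without the bounds on derivatives
of lower order. The kernels in our necessity proof satisfy those bounds too.

\begin{defn}\label{d1.3}
A {\it modulus} is a summable function $\omega:\zz_+^d\to(0,\infty)$ such that
$\omega(\ell+e_i)\le\omega(\ell)\le C\omega(\ell+e_i)$ for all $\ell$ and $i$. It is a
{\it product} if $\omega(\ell)=\prod_i\omega_i(\ell_i)$. It has {\it positive order} if
$\omega(\ell+j)\le C2^{-\delta|j|}\omega(\ell)$ for some $\delta>0$ and all $\ell,j\in\zz_+^d$. Put
$$\Phi\equiv\sum_{\ell\in\zz_+^d}\omega(\ell)b^{-\ell}\chi_{B_\ell}.$$
Let $\psi$ be the Littlewood--Paley function in Definition \ref{d2.2}. The class $\ck(\omega)$
consists of the operators $Tf=K\ast f$ such that $\widehat K\in L^\infty$ and
$$|K\ast\psi_k|\le C\Phi_k\qquad\text{for all }k\in\zz^d.$$
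\end{defn}

Lemma \ref{l5.1} shows that every PASIO lies in such a class, and that $\ck(\omega)$ contains
the product singular integrals whose kernels have joint modulus of continuity $\omega$. The
weight class $\ca_\infty(\vec A)$, the index $q_w$ and the space $H^p_w$ are recalled in
Section \ref{s2}. Our main result is the following.

\begin{thm}\label{t1.1}
Let $p\in(0,1]$, $w\in\ca_\infty(\vec A)$, and let $\omega$ be a modulus. If $p=1$ and $d\ge3$,
assume also that $\omega$ is a product or has positive order. The following are equivalent:

{\rm(i)} every $T\in\ck(\omega)$ is bounded on $H^p_w$;

{\rm(ii)} every $T\in\ck(\omega)$ is bounded from $H^p_w$ to $L^p_w$;

{\rm(iii)} there is a constant $C$ such that, for all $y\in X$ and $k\in\zz^d$,
\begin{equation}\label{e1.3}
\sum_{\ell\in\zz_+^d}[\omega(\ell)b^{-\ell}]^p\,w(y+B_{k+\ell})\le Cw(y+B_k).
\end{equation}
\end{thm}

In the setting of \cite{lbyz}, where $d=2$, there is thus no restriction on $p\in(0,1]$, $w$ or
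$\omega$. The next theorem shows how far in $p$ a test at a single scale remains sufficient.

\begin{thm}\label{t1.2}
Let $p\in(1,2]$, $w\in\ca_\infty(\vec A)$, and let $\omega$ be a modulus of positive order. Then each
of {\rm(i)} and {\rm(ii)} in Theorem \ref{t1.1} is equivalent to
\begin{equation}\label{e1.4}
\int_X(\Phi_k\ast u)^p\,w\le C\int_Xu^p\,E_kw\qquad\text{for all }k\in\zz^d\text{ and }u\ge0.
\end{equation}
For every $p>2$, there are a weight $w\in\ca_\infty$ and a modulus of positive order for which
\eqref{e1.4} holds but {\rm(i)} and {\rm(ii)} fail.
\end{thm}

Let $D_i(w)$ be the infimum of those $D$ for which
$w(y+B_{k+te_i})\le Cb_i^{Dt}w(y+B_k)$ for all $y$, $k$ and $t\in\zz_+$. Then $D_i(w)\le q_w$.

\begin{cor}\label{c1.1}
Let $p\in(0,1]$, $w\in\ca_\infty(\vec A)$ and $\vec s\in\nn^d$. Every PASIO of order $\vec s$ is
bounded on $H^p_w$ if and only if
\begin{equation}\label{e1.5}
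s_i>(D_i(w)/p-1)\log_{\lambda_i}b_i,\qquad i=1,\dots,d.
\end{equation}
The same condition characterizes boundedness from $H^p_w$ to $L^p_w$.
\end{cor}

\begin{rem}\label{r1.1}
Take $d=2$, $A_i=2I_{n_i}$ and $a>0$.

(i) Compared with \eqref{e1.1}, Corollary \ref{c1.1} saves one derivative in each variable and
replaces $q_w$ by $D_i(w)$. If $w$ is the $a$-th power of the modulus of one coordinate of $x_1$,
then $q_w=1+a$, $D_1(w)=1+a/n_1$ and $D_2(w)=1$.

(ii) If $w=1$, then \eqref{e1.3} reads
$\sum_\ell\omega(\ell)^p2^{(1-p)(n_1\ell_1+n_2\ell_2)}<\infty$. For $p=1$, this is the joint Dini
condition, with no logarithmic factor.

(iii) If $w(x)=|x|^a$, then $E_kw(y)\sim(|y|+2^{k_1}+2^{k_2})^a$, and \eqref{e1.3} becomes
$$\sum_\ell\omega(\ell)^p\,2^{(1-p)(n_1\ell_1+n_2\ell_2)+a\max\{\ell_1,\ell_2\}}<\infty.$$
The weight therefore costs $a/p$ derivatives in one variable at a time, and not in both at
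once. For $a/p<\gamma<2a/p$, the modulus
$2^{-(1/p-1)(n_1\ell_1+n_2\ell_2)-\gamma\max\{\ell_1,\ell_2\}}$ passes the test. Comparison on the
diagonal $\ell_1=\ell_2$ shows that it is dominated by no product modulus which passes the test.
\end{rem}

\begin{rem}\label{r1.2}
We do not know whether the extra assumption for $p=1$ and $d\ge3$ can be removed; we can prove
the geometric Lemma \ref{l3.2} only for $d\le2$. We give no criterion for $p>2$, nor for
$p\in(1,2]$ when $\omega$ is not of positive order.
\end{rem}

Section \ref{s2} collects known material and reduces the problem to a positive vector-valued
inequality. Theorems \ref{t1.1} and \ref{t1.2} are proved in Sections \ref{s3} and \ref{s4}, and
Corollary \ref{c1.1} in Section \ref{s5}. For $p\ne1$, we combine a factorization in the spirit of
the theory of tent spaces \cite{cms,cv} with Lemma \ref{l3.1}, which takes the place of the
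covering lemmas of Journ\'e and Pipher. It causes a polynomial loss, and for $p<1$ the test
\eqref{e1.3} itself supplies the decay that absorbs this loss. For $p=1$, there is no such decay.
We then modify the level set decomposition of \cite{cf}, using the fact that, in two parameters,
the rectangle spanned by the largest balls in the two sections of an open set through a typical
point is substantially filled by that set. This is proved with percentiles; see \cite{clr} for
other uses of percentiles in Hardy space estimates.

As for notation, $f\ls g$ means $f\le Cg$ with an inessential constant $C$, and $f\sim g$ means
$f\ls g\ls f$. We put $\zz_+\equiv\nn\cup\{0\}$. Inequalities between multi-indices are
coordinatewise, $e_i$ is the $i$-th unit vector, and an integer such as $\sigma$ stands for
$(\sigma,\dots,\sigma)$ where a multi-index is expected. We regard $\zz^I$ as a subset of $\zz^d$
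and write $k_I$ for the projection of $k$ to it. Finally, $\|\{g_k\}\|_{L^p_w(\ell^2)}$ is the
$L^p_w$ norm of $(\sum_k|g_k|^2)^{1/2}$.

\section{Preliminaries}\label{s2}

Let $U_ku(x)\equiv\sup_{x+B_k}|u|$; this function is lower semicontinuous. A superscript $I$ or
$(i)$ on $E$ or $U$ means that the operator acts only in the variables $x_i$, $i\in I$, or only in
$x_i$. Let $M^{(i)}$ and $M_s$ be the uncentered maximal operators over balls in $x_i$ and over
rectangles. Since $B_k+B_k\subset B_{k+\sigma}$, for $u\ge0$ and $j\le k$ we have
\begin{equation}\label{e2.1}
E_kE_ju\ls E_{k+\sigma}u,\qquad E_ku\ls E_{k+\sigma}E_ju.
\end{equation}
If $\omega$ is a modulus, then $\Phi(x)\sim\omega(\ell)b^{-\ell}$, where $\ell=\ell(x)$ is the least
element of $\zz_+^d$ with $x\in B_\ell$. Moreover,
\begin{equation}\label{e2.2}
\Phi_k\ast u=\sum_{\ell\in\zz_+^d}\omega(\ell)E_{k+\ell}u\sim\Phi_k\ast E_ku,\qquad\Phi_{k+e_i}\sim\Phi_k.
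\end{equation}
Every $\zeta\in\cs(X)$ satisfies $|\zeta|\ls\sum_{j\in\zz_+^d}2^{-N|j|}b^{-j}\chi_{B_j}$ for all $N$. Hence
\begin{equation}\label{e2.3}
\Phi\ast|\zeta|\ls\Phi,\qquad\sum_{\ell\in\zz_+^d}\omega(\ell)|\zeta_\ell|\ls\Phi.
\end{equation}

\begin{defn}\label{d2.1}
Let $Q\in(1,\infty)$. A weight $v$ on $\rr^{n_i}$ belongs to $\ca_Q(A_i)$ if
$E_tv\,[E_t(v^{1-Q'})]^{Q-1}$ is bounded uniformly in $t\in\zz$. A locally integrable weight $w$ on
$X$ belongs to $\ca_Q(\vec A)$ if, for each $i$, almost all its sections in the variable $x_i$ belong to
$\ca_Q(A_i)$ with uniform constants. We let $\ca_\infty(\vec A)$ be the union of these classes and
$q_w\equiv\inf\{Q:w\in\ca_Q(\vec A)\}$.
\end{defn}

We use the following standard facts about $w\in\ca_Q(\vec A)$ and its sections $v$; see
\cite{bh,blyz,st} and \cite[Lemma 4.3]{lbyz}. The constants depend on $w$ only through its
$\ca_Q$ constant.

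(W1) $M^{(i)}$ and $M_s$ are bounded on $L^Q_w$, on $L^Q_w(\ell^q)$ for $q\in(1,\infty)$, and on
$L^{Q'}_{w^{1-Q'}}$.

(W2) $w(y+B_{k+\ell})\ls b^{Q\ell}w(y+B_k)$ for $\ell\ge0$. Consequently, $E_{k+e_i}w\sim E_kw$, and
$E_jE_kw\sim E_kw$ for $j\le k$.

(W3) $v$ has infinite total mass, and $v(Z)\ls(|Z|/|P|)^\kappa v(P)$ for some $\kappa>0$, all balls $P$
and all measurable $Z\subset P$.

(W4) If $\theta\in\cs(\rr^{n_i})$ has integral zero, then
$\|\sum_t\theta_t\ast g_t\|_{L^Q_v}\ls\|\{g_t\}\|_{L^Q_v(\ell^2)}$. This is dual to the Littlewood--Paley
inequality, and it extends to $\ell^2$-valued $g_t$ by the Marcinkiewicz--Zygmund theorem.

\begin{defn}\label{d2.2}
By \cite[Proposition 2.1]{lbyz}, there are $\theta^{(i)},\psi^{(i)}\in\cs(\rr^{n_i})$ such that
$\theta^{(i)}$ is supported in $B_0^{(i)}$ and has integral zero, the Fourier transform of
$\psi^{(i)}$ has compact support away from $0$, and
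$\sum_{t\in\zz}(\widehat{\theta^{(i)}}\widehat{\psi^{(i)}})((A_i^*)^t\xi)=1$ for $\xi\ne0$. Let
$\theta$ and $\psi$ be their tensor products. For $p\in(0,\infty)$ and $w\in\ca_\infty(\vec A)$, put
$$\|f\|_{H^p_w}\equiv\Big\|\Big(\sum_{k\in\zz^d}E_k|\psi_k\ast f|^2\Big)^{1/2}\Big\|_{L^p_w}.$$
The space $H^p_w$ is the completion of the set of $f\in L^2(X)$ for which this is finite.
\end{defn}

For $d=2$ and $p\le1$, this is the space used in \cite{lbyz}, by the density theorem
\cite[Theorem 5.1(i)]{blyz}. Boundedness of an operator always means that the relevant
inequality holds for $f\in L^2\cap H^p_w$; the operator then extends uniquely.

In the rest of this section, $p\in(0,\infty)$ and $w\in\ca_\infty(\vec A)$. The next two lemmas are
essentially known; compare \cite{lby} and \cite[Lemma 4.4]{lbyz}.

\begin{lem}\label{l2.1}
Let $W\subset X$ be compact and $\zeta\in\cs(X)$. Suppose that $g_\nu\in L^2$ and
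$\supp\widehat{g_\nu}\subset(A^*)^{-k_\nu}W$. Then the $L^p_w(\ell^2)$ norms of $\{g_\nu\}$,
$\{(E_{k_\nu}|g_\nu|^2)^{1/2}\}$ and $\{U_{k_\nu}g_\nu\}$ are comparable, and they dominate that of
$\{\zeta_{k_\nu}\ast g_\nu\}$.
\end{lem}

\begin{proof}
If $g\in L^2$ and $\supp\widehat g\subset W$, Peetre's inequality \cite{pe} gives, for $r\in(0,1]$ and $N>0$,
$$\sup_y\frac{|g(x-y)|^r}{(1+|y|)^N}\ls\int_X\frac{|g(x-y)|^r}{(1+|y|)^N}\,dy.$$
For large $N$, the right side is at most a multiple of $M_s(|g|^r)(x)$ and also, by \eqref{e2.1}, of
$M_s((E_0|g|^2)^{r/2})(x)$. The left side dominates $(U_0g)^r$ and $|\zeta\ast g|^r$. Rescale, and apply
(W1) in $L^{p/r}_w(\ell^{2/r})$ with $r$ small. The remaining inequalities hold pointwise.
\end{proof}

\begin{lem}\label{l2.2}
For all $f\in L^2(X)$, we have $\|f\|_{L^p_w}\ls\|f\|_{H^p_w}$.
\end{lem}

\begin{proof}
First let $d=1$ and choose $Q>p$ with $w\in\ca_Q$. Let $g_k$ be finitely many continuous
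$\ell^2$-valued functions, and put $G\equiv(\sum_k(U_kg_k)^2)^{1/2}$. Let $g_k^\lambda(y)$ equal $g_k(y)$ if
$\inf_{y+B_k}G\le\lambda$, and $0$ otherwise. Since $\sum_{j\ge k}|g_j(y)|^2\le G(x)^2$ for $x\in y+B_k$, we
have $(\sum_k|g_k^\lambda|^2)^{1/2}\le\min\{\lambda,G\}$. Also,
$\theta_k\ast g_k=\theta_k\ast g_k^\lambda$ where $G\le\lambda$. By (W4),
$$w\Big(\Big|\sum_k\theta_k\ast g_k\Big|>\lambda\Big)\ls w(G>\lambda)+\lambda^{-Q}\int\min\{\lambda,G\}^Q\,w.$$
Integration against $\lambda^{p-1}d\lambda$ gives $\|\sum_k\theta_k\ast g_k\|_{L^p_w}\ls\|G\|_{L^p_w}$. If the
components of $g_k$ are band-limited as in Lemma \ref{l2.1}, then $U_k$ may be omitted from $G$.

For general $d$, apply this on sections, in one variable after another, to a finite partial sum of
$f=\sum_k\theta_k\ast\psi_k\ast f$. Its $L^p_w$ norm is then at most a multiple of
$\|\{\psi_k\ast f\}\|_{L^p_w(\ell^2)}\sim\|f\|_{H^p_w}$. The series converges in $L^2$, so Fatou's lemma
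completes the proof.
\end{proof}

In particular, (i) implies (ii) in both theorems.

\begin{lem}\label{l2.3}
Suppose that, for all finite families of nonnegative lower semicontinuous functions $g_k$, $k\in\zz^d$,
\begin{equation}\label{e2.4}
\|\{\Phi_k\ast g_k\}\|_{L^p_w(\ell^2)}\ls\|\{U_kg_k\}\|_{L^p_w(\ell^2)}.
\end{equation}
Then every $T\in\ck(\omega)$ is bounded on $H^p_w$.
\end{lem}

\begin{proof}
We have $\psi_k=\sum_{|j|\le C}\psi_{k+j}\ast\theta_{k+j}\ast\psi_k$. Hence, by \eqref{e2.2},
$$|\psi_k\ast Tf|\le\sum_{|j|\le C}|K\ast\psi_{k+j}|\ast|\theta_{k+j}|\ast|\psi_k\ast f|\ls\Phi_k\ast|\psi_k\ast f|.$$
Now use \eqref{e2.4}, monotone convergence and Lemma \ref{l2.1}.
\end{proof}

\section{Proof of Theorem \ref{t1.1}}\label{s3}

We first compare the average of a function over a rectangle with averages of auxiliary functions
over larger rectangles. For $I\subset\{1,\dots,d\}$ and $\ell\in\zz_+^d$, let
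$$J(I,\ell)\equiv\{j\in\zz_+^d:\ j\le\ell,\ \ j_i=\ell_i\text{ for }i\notin I\}.$$

\begin{lem}\label{l3.1}
Let $w\in\ca_Q(\vec A)$ and $0\le F\in L^Q_w$. There are functions $F_{I,m}\ge0$, indexed by
$I\subset\{1,\dots,d\}$ and $m\in\zz^I$, such that
$\sum_{I,m}\|F_{I,m}\|_{L^Q_w}^Q\ls\|F\|_{L^Q_w}^Q$ and, for all $k\in\zz^d$ and $\ell\in\zz_+^d$,
$$E_kF\ls\sum_I\sum_{j\in J(I,\ell)}E_{k+j}F_{I,(k+j)_I}.$$
\end{lem}

\begin{proof}
We first work in one variable $x_i$, with the others frozen, and omit the superscript $(i)$. Let
$\widetilde F\equiv MF$, and let $L_m(y)$ be the essential infimum of $\widetilde F$ over $y+B_m$. Then
$L_m$ is jointly measurable in all variables and nonincreasing in $m$. Moreover,
$E_mF\le L_m\le E_m\widetilde F$, and $L_m\le\widetilde F$ almost everywhere. Put
$$F_{[m]}\equiv L_{m-\sigma}-L_{m+\sigma+1}\ge0.$$
By telescoping, $\sum_mF_{[m]}\le(2\sigma+1)\widetilde F$. Hence (W1) gives
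\begin{equation}\label{e3.1}
\|\widetilde F\|^Q_{L^Q_w}+\sum_m\|F_{[m]}\|^Q_{L^Q_w}\ls\|F\|^Q_{L^Q_w}.
\end{equation}
If $z\in y+B_{m-\sigma}$, then $z+B_{m-\sigma}\subset y+B_m$ and $y+B_{m+1}\subset z+B_{m+\sigma+1}$. So
$L_m(y)-L_{m+1}(y)\le F_{[m]}(z)$. Averaging in $z$, we obtain, for integers $k\le t$,
\begin{equation}\label{e3.2}
E_kF\le L_t+\sum_{k\le m<t}(L_m-L_{m+1})\le E_t\widetilde F+b_i^\sigma\sum_{k\le m<t}E_mF_{[m]}.
\end{equation}

Now define $F_{I,m}$ by applying to $F$, for $i=1,\dots,d$ in turn, the operation
$F\mapsto F_{[m_i]}$ in $x_i$ if $i\in I$, and $M^{(i)}$ if $i\notin I$. The norm bound follows by iterating
\eqref{e3.1}. Since $E_k$ is a product of commuting positive linear operators in the separate variables,
the pointwise bound follows by iterating \eqref{e3.2} with $t=k_i+\ell_i$.
\end{proof}

The next proposition passes from one scale to all scales when some decay is available.

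\begin{prop}\label{p3.1}
Let $p\in(0,2]$ and $w\in\ca_\infty(\vec A)$. Suppose that, for some $\delta>0$, all $j\in\zz_+^d$ and
$k\in\zz^d$, and all continuous $u\ge0$,
\begin{equation}\label{e3.3}
\Big\|\sum_{\ell\in\zz_+^d}\omega(j+\ell)E_{k+\ell}u\Big\|_{L^p_w}\ls2^{-\delta|j|}\|U_ku\|_{L^p_w}.
\end{equation}
Then \eqref{e2.4} holds.
\end{prop}

\begin{proof}
In \eqref{e3.3}, keep only the terms with $\ell\in\zz_+^I$, and let $k_i\to-\infty$ for $i\notin I$. This gives
\begin{equation}\label{e3.4}
\Big\|\sum_{h\in\zz_+^I}\omega(j+h)E^I_{m+h}u\Big\|_{L^p_w}\ls2^{-\delta|j|}\|U^I_mu\|_{L^p_w},\qquad m\in\zz^I,
\end{equation}
first for compactly supported continuous $u\ge0$, and then, by monotone convergence, for all continuous $u\ge0$.

Let $G\equiv(\sum_k(U_kg_k)^2)^{1/2}\in L^p_w$. Choose $Q>2$ with $w\in\ca_Q(\vec A)$, and put
$$r\equiv p/Q,\qquad\beta\equiv1/r-1,\qquad F\equiv G^r,\qquad a_k\equiv F^{-\beta}U_kg_k,$$
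with $a_k\equiv0$ where $G\in\{0,\infty\}$. Then $(\sum_ka_k^2)^{1/2}=F$ almost everywhere, and
$\|F\|^Q_{L^Q_w}=\|G\|^p_{L^p_w}$. Since $g_k(y)\le U_kg_k$ on $y+B_k$, H\"older's inequality gives
$g_k^r\le E_k(F^{1-r}a_k^r)\le(E_kF)^{1-r}(E_ka_k)^r$. That is,
$$g_k\le(E_kF)^\beta E_ka_k.$$
Put $\langle j\rangle\equiv\prod_i(1+j_i)$. Since $\sum_j\langle j\rangle^{-2}<\infty$, we have
$(\sum_jx_j)^\beta\ls\sum_j\langle j\rangle^{2\beta}x_j^\beta$ for $x_j\ge0$. So Lemma \ref{l3.1} yields, for every $\ell$,
$$E_{k+\ell}g_k\ls\sum_I\sum_{j\in J(I,\ell)}\langle j\rangle^{2\beta}
E_{k+\ell}\big[(E_{k+j}F_{I,m})^\beta E_ka_k\big],\qquad m=(k+j)_I.$$
Write $\ell=j+h$ with $h\in\zz_+^I$. By \eqref{e2.1} in the variables indexed by $I$, we have
$E_{k+\ell}\ls E^I_{m+\sigma+h}E_{k+j}$ on nonnegative functions. Also,
$$E_{k+j}\big[(E_{k+j}F_{I,m})^\beta E_ka_k\big]\ls(E_{k+j+\sigma}F_{I,m})^\beta E_{k+j+\sigma}a_k\equiv u_{I,j,k}.$$
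The function $u_{I,j,k}$ is continuous, and
$U^I_{m+\sigma}u_{I,j,k}\le(M_sF_{I,m})^\beta M_sa_k$. For $m\in\zz^I$, put
$$v_{I,j,m}\equiv\Big(\sum_{(k+j)_I=m}u_{I,j,k}^2\Big)^{1/2},\qquad
H_{I,j,m}\equiv\Big(\sum_{(k+j)_I=m}(M_sa_k)^2\Big)^{1/2}.$$
Then $U^I_{m+\sigma}v_{I,j,m}\le(M_sF_{I,m})^\beta H_{I,j,m}$. Multiply the estimate for $E_{k+\ell}g_k$ by
$\omega(\ell)$, sum in $\ell$, and use Minkowski's inequality to obtain
\begin{equation}\label{e3.5}
\Big(\sum_k(\Phi_k\ast g_k)^2\Big)^{1/2}\ls\sum_I\sum_{j\in\zz_+^d}\langle j\rangle^{2\beta}V_{I,j},
\end{equation}
where
$$V_{I,j}^2\equiv\sum_{m\in\zz^I}\Big(\sum_{h\in\zz_+^I}\omega(j+h)E^I_{m+\sigma+h}v_{I,j,m}\Big)^2.$$
Since $p\le2$, we may replace the $\ell^2$ norm in $m$ by the $\ell^p$ norm. By \eqref{e3.4} and H\"older's
inequality with exponents $1/(1-r)$ and $1/r$,
\begin{align*}
\|V_{I,j}\|_{L^p_w}^p&\ls2^{-\delta p|j|}\sum_m\int_X(M_sF_{I,m})^{\beta p}H_{I,j,m}^p\,w\\
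&\le2^{-\delta p|j|}\Big(\sum_m\|M_sF_{I,m}\|^Q_{L^Q_w}\Big)^{1-r}\Big(\sum_m\|H_{I,j,m}\|^Q_{L^Q_w}\Big)^r.
\end{align*}
The first sum is $O(\|F\|^Q_{L^Q_w})$ by (W1) and Lemma \ref{l3.1}. Since $Q>2$, the second is at most
$\|\{M_sa_k\}\|^Q_{L^Q_w(\ell^2)}\ls\|F\|^Q_{L^Q_w}$. Thus
$\|V_{I,j}\|_{L^p_w}\ls2^{-\delta|j|}\|G\|_{L^p_w}$. Inserting this into \eqref{e3.5} proves \eqref{e2.4}.
\end{proof}

We turn to the case $p=1$. For an open set $\Omega\subset X$ and $y\in\Omega$, let $\tau_i(y)$ be the supremum
of those $m\in\zz$ for which $y_i+B^{(i)}_m$ lies in the section of $\Omega$ through $y$ in the variable
$x_i$. Put $\tau\equiv(\tau_1,\dots,\tau_d)$.

\begin{lem}\label{l3.2}
Let $d\le2$, $w\in\ca_\infty(\vec A)$ and $\eta>0$. There is $\epsilon\in(0,1)$ with the following property.
If $\Omega$ is open and $w(\Omega)<\infty$, then the set
$$\Gamma(\Omega)\equiv\{y\in\Omega:\ \tau(y)\notin\zz^d\ \text{ or }\ E_{\tau(y)}\chi_\Omega(y)\le\epsilon\}$$
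satisfies $w(\Gamma(\Omega))\le\eta w(\Omega)$.
\end{lem}

\begin{proof}
Almost every section of $\Omega$ has finite weight, so $\tau$ is finite almost everywhere by (W3). This
settles the case $d=1$. Let $d=2$, fix $y_2$, and put $v\equiv w(\cdot,y_2)$. In the section of $\Omega$ at
$y_2$, let $O_m$ be the set where $|\tau_1-m|\le\sigma$. Let $\Gamma_m$ be the set of those points of
$\Gamma(\Omega)$ in this section at which $\tau_1=m$ and $\tau_2$ is finite.

Let $P$ be a translate of $B^{(1)}_{m-2\sigma}$ and $y_1\in P\cap\Gamma_m$. Then
$P\subset y_1+B^{(1)}_{m-\sigma}$, and the two inclusions used before \eqref{e3.2} show that $P\subset O_m$.
If $z_1\in P$ and $\tau_2(z_1,y_2)\ge\tau_2(y)$, then
$\{z_1\}\times(y_2+B^{(2)}_{\tau_2(y)})\subset\Omega$. Hence
$$|\{z_1\in P:\ \tau_2(z_1,y_2)\ge\tau_2(y)\}|\le b_1^mE_{\tau(y)}\chi_\Omega(y)\le\epsilon b_1^m.$$
The sets on the left are nested as $y_1$ varies, and each contains its own $y_1$. Therefore
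$|P\cap\Gamma_m|\le\epsilon b_1^{2\sigma}|P|$. By (W3),
$$v(P\cap\Gamma_m)\ls\epsilon^\kappa v(P\cap O_m),$$
and this is trivial if $P$ misses $\Gamma_m$. Integrating over all translates $P$ gives
$v(\Gamma_m)\ls\epsilon^\kappa v(O_m)$. The sets $O_m$ have bounded overlap. Summing in $m$ and integrating in
$y_2$, we get $w(\Gamma(\Omega))\ls\epsilon^\kappa w(\Omega)$.
\end{proof}

\begin{prop}\label{p3.2}
Let $d\le2$ and $w\in\ca_Q(\vec A)$. Suppose that, almost everywhere,
\begin{equation}\label{e3.6}
\sum_{\ell\in\zz_+^d}\omega(\ell)E_{k+\ell}w\le C_1E_kw\qquad\text{for all }k\in\zz^d.
\end{equation}
Then \eqref{e2.4} holds with $p=1$, with a constant that depends on $w$ only through $C_1$ and its $\ca_Q$ constant.
\end{prop}

\begin{proof}
We prove the case $d=1$ first and then use it for $d=2$; the two arguments are written together. Note that,
by Minkowski's inequality, \eqref{e2.4} automatically extends to families with several functions at each scale.

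By (W1), there is $C_0$ such that $w(\{M_s\chi_Z>b^{-\sigma}/2\})\le C_0w(Z)$ for all measurable $Z$. We use
Lemma \ref{l3.2} with $\eta\equiv1/(4C_0)$.

{\it Step 1.} Let $\Omega$ be open with $w(\Omega)<\infty$. Suppose that $f_k\ge0$,
$\sum_kf_k^2\le\chi_{\Omega\setminus\Gamma(\Omega)}$, and $f_k(y)=0$ unless $k\le\tau(y)$. We claim that
\begin{equation}\label{e3.7}
\|\{\Phi_k\ast f_k\}\|_{L^1_w(\ell^2)}\ls w(\Omega).
\end{equation}
Put $\widetilde\Omega\equiv\{M_s\chi_\Omega>\epsilon b^{-\sigma}\}$. Then $w(\widetilde\Omega)\ls w(\Omega)$, and
\begin{equation}\label{e3.8}
y+B_{\tau(y)+\sigma}\subset\widetilde\Omega\qquad\text{for }y\in\Omega\setminus\Gamma(\Omega).
\end{equation}
We split according to the position of the averaging scale relative to $\tau$:
$$\Phi_k\ast f_k\le\sum_{t\ge k}\omega(t-k)E_t(f_k\chi_{\{t\ge\tau\}})
+\sum_{i=1}^d\sum_{t\ge k}\omega(t-k)E_t(f_k\chi_{\{t_i\le\tau_i\}})\equiv V_k^0+\sum_{i=1}^dV_k^i.$$

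In $V_k^0$, we have $\omega(t-k)\le\omega(t-\tau)$ on the support of $f_k\chi_{\{t\ge\tau\}}$. By Minkowski's
inequality, Fubini's theorem, \eqref{e3.6} and \eqref{e3.8},
\begin{align*}
\|\{V_k^0\}\|_{L^1_w(\ell^2)}&\le\int_{\Omega\setminus\Gamma(\Omega)}\sum_{\ell\in\zz_+^d}\omega(\ell)E_{\tau(y)+\ell}w(y)\,dy
\ls\int_\Omega M_s(w\chi_{\widetilde\Omega})\\
&\le w(\Omega)^{1/Q}\|M_s(w\chi_{\widetilde\Omega})\|_{L^{Q'}_{w^{1-Q'}}}\ls w(\Omega).
\end{align*}

By symmetry, it remains to treat $V_k^1$. Put
$$h_k\equiv\sup_{t\in\zz}E^{(1)}_t(f_k\chi_{\{t\le\tau_1\}})\le M^{(1)}f_k.$$
If $d=1$, then $V_k^1\ls h_k\le\chi_\Omega M^{(1)}f_k$, and H\"older's inequality and (W1) give the required bound.

Let $d=2$. Put $\overline\omega(\ell_2)\equiv\sum_{\ell_1}\omega(\ell_1,\ell_2)$, and let $\overline\Phi$ be the
corresponding function on $\rr^{n_2}$. Letting $k_1\to-\infty$ in \eqref{e3.6}, we see from the differentiation
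theorem and Fatou's lemma that almost all sections $w(x_1,\cdot)$ satisfy \eqref{e3.6} with the modulus
$\overline\omega$. By \eqref{e2.2}, $V_k^1\ls\overline\Phi_{k_2}\ast_2E^{(2)}_{k_2}h_k$, where $\ast_2$ is convolution
in $x_2$. The case $d=1$ on these sections gives
$$\|\{V_k^1\}\|_{L^1_w(\ell^2)}\ls\|\{U^{(2)}_{k_2}E^{(2)}_{k_2}h_k\}\|_{L^1_w(\ell^2)}.$$
If $U^{(2)}_{k_2}E^{(2)}_{k_2}h_k(x)\ne0$, then there is $y$ with $f_k(y)>0$, $x_1\in y_1+B^{(1)}_{\tau_1(y)}$ and
$x_2\in y_2+B^{(2)}_{k_2+\sigma}$. Since $k_2\le\tau_2(y)$, \eqref{e3.8} shows that $x\in\widetilde\Omega$. Thus
$$U^{(2)}_{k_2}E^{(2)}_{k_2}h_k\le\chi_{\widetilde\Omega}M^{(2)}M^{(1)}f_k.$$
By H\"older's inequality and (W1), the norm of this family is $O(w(\widetilde\Omega)^{1/Q'}w(\Omega)^{1/Q})$.
This proves \eqref{e3.7}.

{\it Step 2.} Let $G\equiv(\sum_k(U_kg_k)^2)^{1/2}\in L^1_w$. By monotone convergence and homogeneity, we may
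assume that no $g_k$ takes values in $(0,1]$. Define open sets $\Omega_j$, $j\in\zz_+$, by
$$\Omega_0\equiv\{G>1\},\qquad Z_j\equiv\{G>2^{j+1}\}\cup\Gamma(\Omega_j),\qquad
\Omega_{j+1}\equiv\{M_s\chi_{Z_j}>b^{-\sigma}/2\}.$$
Then $w(\Omega_{j+1})\le C_0w(G>2^{j+1})+w(\Omega_j)/4$, and hence
\begin{equation}\label{e3.9}
\sum_{j\ge0}2^jw(\Omega_j)\ls\|G\|_{L^1_w}.
\end{equation}
Let $\tau^j$ be the function $\tau$ of $\Omega_j$. Put $f^j_{k-\sigma}\equiv2^{-j-1}U_kg_k$ on the part of
$\Omega_j\setminus Z_j$ where $\tau^j\ge k-\sigma$, and $f^j_{k-\sigma}\equiv0$ elsewhere. For each $j$, this family
satisfies the assumptions of Step 1 with $\Omega=\Omega_j$.

Suppose that $g_k(y)>0$. Then $y+B_k\subset\Omega_0$. By \eqref{e3.9}, there is $j$ such that $y+B_k$ is contained
in $\Omega_j$ but not in $\Omega_{j+1}$. Therefore $Z_j$ covers at most half of $y+B_{k-\sigma}$. At every point of
the latter rectangle, $\tau^j\ge k-\sigma$ and $U_kg_k\ge g_k(y)$. It follows that
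$$g_k\le\sum_{j\ge0}2^{j+2}E_{k-\sigma}f^j_{k-\sigma}.$$
By \eqref{e2.2}, $\Phi_k\ast g_k\ls\sum_j2^j\Phi_{k-\sigma}\ast f^j_{k-\sigma}$. Now \eqref{e3.7} and \eqref{e3.9}
give \eqref{e2.4}.
\end{proof}

For the necessity, we modulate the majorant $\Phi$. Fix $\xi\in X$ with all $\xi_i\ne0$. Choose a tensor product
$\phi\in\cs(X)$ such that $\phi\ge\chi_{B_0}$ and $\widehat\phi$ is supported very near the origin. Put
\begin{equation}\label{e3.10}
\Psi\equiv\sum_{\ell\in\zz_+^d}\omega(\ell)\phi_\ell,\qquad\Theta(x)\equiv e^{ix\cdot\xi}\Psi(x),\qquad
K_c\equiv\sum_{k\in\zz^d}c_k\Theta_k,
\end{equation}
where $c\in\ell^\infty(\zz^d)$. By \eqref{e2.3}, $\Psi\sim\Phi$. The matrices $(A^*)^{-\ell}$, $\ell\ge0$, are
uniformly bounded, so $\widehat\Theta$ and $\widehat\phi(\cdot-\xi)$ are supported in a small compact neighborhood
$W$ of $\xi$. Since the $A_i$ are expansive, we can take $W$ so small that it misses the subspaces on which some
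$i$-th component vanishes, and that the sets $(A^*)^{-k}W$, $k\in\zz^d$, are pairwise disjoint.

Then $\widehat{K_c}$ is bounded, and $\Theta_{k+j}\ast\psi_k=0$ unless $|j|\le C$. By \eqref{e2.3}, convolution with
$K_c$ belongs to $\ck(\omega)$. For the same reason, Lemma \ref{l2.1} shows that, for finitely many $f^k\in L^2$ with
Fourier transforms supported in $(A^*)^{-k}W$,
\begin{equation}\label{e3.11}
\Big\|\sum_kf^k\Big\|_{H^p_w}\ls\|\{f^k\}\|_{L^p_w(\ell^2)}.
\end{equation}

\begin{lem}\label{l3.3}
Let $p\in(0,\infty)$ and $w\in\ca_\infty(\vec A)$. Suppose that convolution with $K_c$ is bounded from $H^p_w$ to
$L^p_w$ for every $c\in\ell^1(\zz^d)$. Then \eqref{e1.3} holds if $p\le1$, and \eqref{e1.4} holds if $p>1$.
\end{lem}

\begin{proof}
Let $C_k\in[0,\infty]$ be the least constant such that
$$\|\Phi_k\ast u\|_{L^p_w}\le C_k\|\phi_k\ast u\|_{L^p_w}$$
for all bounded $u\ge0$ with compact support. For $f(x)\equiv e^{i\xi\cdot A^{-k}x}\phi_k\ast u(x)$, we have
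$$|K_c\ast f|=|c_k|\,\Psi_k\ast\phi_k\ast u\gtrsim|c_k|\,\Phi_k\ast u,$$
and $\|f\|_{H^p_w}\ls\|\phi_k\ast u\|_{L^p_w}$ by \eqref{e3.11}. Hence $\sup_k|c_k|C_k<\infty$ for every
$c\in\ell^1$. This forces $\sup_kC_k<\infty$.

If $p\le1$, take $u\equiv\chi_{y+B_k}$. Then
$(\Phi_k\ast u)^p\gtrsim\sum_\ell[\omega(\ell)b^{-\ell}]^p\chi_{y+B_{k+\ell}}$, while
$\|\phi_k\ast u\|^p_{L^p_w}\ls w(y+B_k)$ by (W2) and the decay of $\phi$. This is \eqref{e1.3}. If $p>1$, Jensen's
inequality and (W2) give $\|\phi_k\ast u\|^p_{L^p_w}\ls\int u^pE_kw$, and \eqref{e1.4} follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Lemma \ref{l2.2} shows that (i) implies (ii), and Lemma \ref{l3.3} that (ii) implies (iii). Assume (iii), that is,
\begin{equation}\label{e3.12}
\sum_{\ell\in\zz_+^d}\omega(\ell)^pb^{(1-p)\ell}E_{k+\ell}w\ls E_kw.
\end{equation}
By Lemma \ref{l2.3}, it suffices to prove \eqref{e2.4}.

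{\it Case (i).} $p<1$. Write \eqref{e3.12} at the scale $k-j$, keep the terms with index at least $j$, and apply
$E_k$ to both sides. By (W2),
\begin{equation}\label{e3.13}
\sum_{\ell\in\zz_+^d}\omega(j+\ell)^pb^{(1-p)\ell}E_{k+\ell}w\ls b^{-(1-p)j}E_kw.
\end{equation}
Let $u\ge0$ be continuous, $\widetilde u\equiv(U_{k-\sigma}u)^p$ and $Y\equiv E_{k+\ell+\sigma}\widetilde u(x)$. On
$x+B_{k+\ell}$, we have $u^p\le E_{k-\sigma}\widetilde u\ls b^\ell Y$. Therefore
$$[E_{k+\ell}u(x)]^p\ls(b^\ell Y)^{1-p}[E_{k+\ell}(u^p)(x)]^p\ls b^{(1-p)\ell}Y.$$
By the $p$-triangle inequality, Fubini's theorem, (W2) and \eqref{e3.13},
$$\Big\|\sum_\ell\omega(j+\ell)E_{k+\ell}u\Big\|^p_{L^p_w}\ls b^{-(1-p)j}\int_X\widetilde u\,E_{k-\sigma}w
\le b^{-(1-p)j}\|U_ku\|^p_{L^p_w}.$$
This is \eqref{e3.3}, so Proposition \ref{p3.1} applies.

{\it Case (ii).} $p=1$ and $d\le2$. Here \eqref{e3.12} is \eqref{e3.6}, and Proposition \ref{p3.2} applies.

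{\it Case (iii).} $p=1$ and $\omega$ has positive order. By \eqref{e3.12}, the left side of \eqref{e3.3} is at most a
multiple of $2^{-\delta|j|}\int uE_kw\le2^{-\delta|j|}\|U_ku\|_{L^1_w}$. So Proposition \ref{p3.1} applies.

{\it Case (iv).} $p=1$ and $\omega=\prod_i\omega_i$. Then $\Phi=\bigotimes_i\Phi^{(i)}$. Let $P^{(i)}_t$ be convolution
with $\Phi^{(i)}_t$ in $x_i$. In \eqref{e3.12}, keep the terms with $\ell\in\zz_+e_i$ and let the coordinates of $k$ other
than $k_i$ tend to $-\infty$, one at a time. Thus the sections of $w$ in $x_i$ satisfy \eqref{e3.6} with $\omega_i$,
uniformly. By Proposition \ref{p3.2},
$$\|\{P^{(i)}_{k_i}g_k\}\|_{L^1_w(\ell^2)}\ls\|\{U^{(i)}_{k_i}g_k\}\|_{L^1_w(\ell^2)}.$$
Since $U^{(i)}_tP^{(j)}_sg\le P^{(j)}_sU^{(i)}_tg$ for $i\ne j$ and $g\ge0$, we may apply this for $i=1,\dots,d$ in turn.
The result is \eqref{e2.4}, and the proof of Theorem \ref{t1.1} is complete.
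\end{proof}

\section{Proof of Theorem \ref{t1.2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $p\in(1,2]$. By Lemmas \ref{l2.2} and \ref{l3.3}, (i) implies (ii), and (ii) implies \eqref{e1.4}. Conversely, suppose
that \eqref{e1.4} holds. We have $\int u^pE_kw=\int E_k(u^p)\,w\le\|U_ku\|^p_{L^p_w}$. Since $\omega$ has positive order,
\eqref{e3.3} follows. Proposition \ref{p3.1} and Lemma \ref{l2.3} then give (i).

Now let $q>p>2$. Take $X=\rr$, $A_1=2$, and
$$w(x)\equiv|x|^{q-1},\qquad\omega(\ell)\equiv2^{-(q/p-1)\ell}(1+\ell)^{-1/2}.$$
Then $\omega$ has positive order, and $\Phi(x)\sim(1+|x|)^{-q/p}[\log(2+|x|)]^{-1/2}$. By scaling, it suffices to check
\eqref{e1.4} for $k=0$. Put $h(x)\equiv(1+|x|)^{(q-1)/p}$, so that $w\le h^p\sim E_0w$ and $h(x)\ls h(y)+h(x-y)$. By
Young's inequality,
$$\|h\,(\Phi\ast u)\|_{L^p}\ls\|h\Phi\|_{L^p}\|u\|_{L^1}+\|\Phi\|_{L^1}\|hu\|_{L^p}\ls\|hu\|_{L^p}.$$
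Here $h\Phi\in L^p$ because $p>2$, and $1/h\in L^{p'}$ because $q>p$. Thus \eqref{e1.4} holds.

Let $K\equiv K_c$ be as in \eqref{e3.10}, with all $c_k=1$. For $1\le k\le N$, put
$$f^k(x)\equiv2^{-kq/p}e^{i\xi2^{-k}x}\phi(2^{-k}x).$$
Then $(\sum_k|f^k(x)|^2)^{1/2}\ls(1+|x|)^{-q/p}(1+2^{-N}|x|)^{-1}$. By \eqref{e3.11},
$\|\sum_k\pm f^k\|^p_{H^p_w}\ls N$ for every choice of signs. On the other hand, for $k\le t\le N$ and $2^t\le|x|<2^{t+1}$,
$$|K\ast f^k(x)|=2^{-kq/p}(\Psi\ast\phi)(2^{-k}x)\gtrsim2^{-tq/p}(1+t-k)^{-1/2}.$$
By Khinchine's inequality, the average of $\|K\ast\sum_k\pm f^k\|^p_{L^p_w}$ over all signs is at least a multiple of
$\sum_{t=1}^N(\log t)^{p/2}$. This is not $O(N)$. Hence (ii) fails, and so does (i).
\end{proof}

\section{Proof of Corollary \ref{c1.1}}\label{s5}

We first relate $\ck(\omega)$ to pointwise conditions on the kernel. For $h=(h_i)_{i\in I}$, let $\Delta_h$ be the product
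of the difference operators with increments $h_i$ in the variables $x_i$, $i\in I$.

\begin{lem}\label{l5.1}
{\rm(i)} A PASIO of order $\vec s$ belongs to $\ck(\omega)$ with
$\omega(\ell)\equiv\prod_ib_i^{-\epsilon_i\ell_i}$, whenever $0<\epsilon_i<s_i\log_{b_i}\lambda_i$.

{\rm(ii)} Let $\omega$ be any modulus. Suppose that $K$ satisfies Definition \ref{d1.2} with \eqref{e1.2} replaced by
$$|\Delta_hK_I(x)|\le C\omega(\ell)b^{-t}$$
for $t,\ell\in\zz^I$, $\ell_i>3\sigma$, $x_i\in B^{(i)}_{t_i}\setminus B^{(i)}_{t_i-1}$ and $h_i\in B^{(i)}_{t_i-\ell_i}$,
$i\in I$. Then convolution with $K$ belongs to $\ck(\omega)$.
\end{lem}

Part (ii) covers the operators of order $0$ in \cite[Definition 1.4]{lbyz}.

\begin{proof}
In (ii), put $s_i\equiv1$. Let $\varphi^{(i)}$ be the $s_i$-th power of the Laplacian applied to a nonzero nonnegative smooth
function with very small support in $B_0^{(i)}$, and let $\varphi\equiv\bigotimes_i\varphi^{(i)}$. Then $\widehat\varphi$
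does not vanish on $\supp\widehat\psi$, so $\psi=\varphi\ast\zeta$ with $\zeta\in\cs(X)$. The hypotheses are invariant under
the dilations $A^k$. By \eqref{e2.3}, the estimate $|K\ast\psi_k|\ls\Phi_k$ will therefore follow from
$|K\ast\varphi|\ls\Phi$.

Fix $x$, and let $\ell\equiv\ell(x)$ and $I\equiv\{i:\ell_i>3\sigma\}$. For $j\notin I$, the function
$\varphi^{(j)}(x_j-\cdot)$ is a bounded multiple of a bump composed with $A_j^{-4\sigma}$. Hence $K\ast\varphi(x)$ is a
bounded multiple of
$$\int K_I(x_I-y)\prod_{i\in I}\varphi^{(i)}(y_i)\,dy,$$
where $x_i-y_i\in B^{(i)}_{\ell_i+\sigma}\setminus B^{(i)}_{\ell_i-\sigma-1}$. In (i), integrate by parts $s_i$ times in each
$y_i$. By \eqref{e1.2} and the chain rule, the integral is at most a multiple of
$\prod_{i\in I}b_i^{-\ell_i}\|A_i^{-\ell_i}\|^{s_i}$, which is $O(\Phi(x))$ by the spectral radius formula. In (ii), use
$\int\varphi^{(i)}=0$ to replace $K_I(x_I-y)$ by $\Delta_{-y}K_I(x_I)$, which is $O(\Phi(x))$.

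It remains to show that $\widehat K\in L^\infty$. We have $|\widehat K\widehat{\psi_k}|\ls\|\Phi\|_{L^1}$ for all $k$. So
$\widehat K$ agrees with a bounded function $\mu$ on the set where all $\xi_i\ne0$. By cutting Schwartz functions into
pieces supported in the balls $B^{(i)}_t$, $t\ge0$, the bound for $K_\emptyset$ extends from bumps to bounded sets of
Schwartz functions. Let $g=\bigotimes_ig^{(i)}\in\cs(X)$, and choose $\rho^{(i)}\in\cs(\rr^{n_i})$ with Fourier transform
equal to $1$ near $0$. The functions $b_i^t(\rho^{(i)}_t\ast g^{(i)})(A_i^t\cdot)$, $t\ge0$, are bounded in
$\cs(\rr^{n_i})$. Consequently,
$$\langle K,g\rangle=\lim_{t\to\infty}\Big\langle K,\bigotimes_i\big(g^{(i)}-\rho_t^{(i)}\ast g^{(i)}\big)\Big\rangle.$$
The Fourier transforms of the test functions on the right are supported where $\widehat K=\mu$. Dominated convergence and
the density of the span of tensor products give $\widehat K=\mu$ on $X$.
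\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.1}]
Suppose that \eqref{e1.5} holds. Choose $\epsilon_i>0$ with $D_i(w)/p-1<\epsilon_i<s_i\log_{b_i}\lambda_i$. The product
modulus $\prod_ib_i^{-\epsilon_i\ell_i}$ satisfies \eqref{e1.3}, since the series is dominated by a geometric one. Lemma
\ref{l5.1} and Theorem \ref{t1.1} give both boundedness statements.

Conversely, by Lemma \ref{l2.2}, we may assume that every PASIO of order $\vec s$ is bounded from $H^p_w$ to $L^p_w$. Put
$\epsilon_i\equiv s_i\log_{b_i}\lambda_i$ and $\omega(\ell)\equiv\prod_i\lambda_i^{-s_i\ell_i}$. In \eqref{e3.10}, let
$\xi_i$ be a nonzero real or imaginary part of an eigenvector of $A_i^*$ whose eigenvalue has modulus $\lambda_i$. Then
$|(A_i^*)^t\xi_i|\ls\lambda_i^t$, and $\Theta=\bigotimes_i\Theta^{(i)}$ with $\Theta^{(i)}\in L^1(\rr^{n_i})$.

We estimate one factor and omit the index $i$. Consider derivatives of order at most $s$ at points of $B_1\setminus B_0$.
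Those of $\phi(A^{t-\ell}\cdot)$ are $O(1)$ if $\ell\ge t$, and $O(2^{-N(t-\ell)})$ for every $N$ if $\ell<t$. Hence those of
$\Psi(A^t\cdot)$ are $O(\lambda^{-st}b^{-t})$ for $t\ge0$, and $O(1)$ for $t<0$. Those of $z\mapsto e^{iA^tz\cdot\xi}$ are
$O(\lambda^{st})$ for $t\ge0$, and $O(1)$ for $t<0$. So those of $\Theta(A^t\cdot)$ are $O(b^{-t})$ for all $t\in\zz$.

The pairing of $\Theta^{(j)}$ with any dilated bump is at most $\|\Theta^{(j)}\|_{L^1}$. Therefore $\Theta$ satisfies
\eqref{e1.2}, even for all $|\alpha_i|\le s_i$. The same holds for the dilates $\Theta_k$, uniformly in $k$, and hence for
$K_c$ whenever $c\in\ell^1$. Lemma \ref{l3.3} now yields \eqref{e1.3}.

Fix $i$, $y$ and $k$, and put $x_t\equiv b_i^{-(1+\epsilon_i)pt}w(y+B_{k+te_i})$ for $t\in\zz_+$. By \eqref{e1.3}, the tails
$R_t\equiv\sum_{t'\ge t}x_{t'}$ satisfy $R_t\le Cx_t$, with $C>1$ independent of $y$ and $k$. Thus
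$R_{t+1}\le(1-1/C)R_t$, and so $x_t\le C(1-1/C)^tx_0$. It follows that $D_i(w)<(1+\epsilon_i)p$, which is \eqref{e1.5}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{amv} E. Airta, H. Martikainen and E. Vuorinen, Modern singular integral theory with mild kernel regularity, arXiv:2006.05807.

\bibitem{b} M. Bownik, Anisotropic Hardy spaces and wavelets, Mem. Amer. Math. Soc. 164 (2003), no. 781.

\bibitem{bh} M. Bownik and K.-P. Ho, Atomic and molecular decompositions of anisotropic Triebel--Lizorkin spaces, Trans. Amer. Math. Soc. 358 (2006), 1469--1510.

\bibitem{blyz} M. Bownik, B. Li, D. Yang and Y. Zhou, Weighted anisotropic product Hardy spaces and boundedness of sublinear operators, Math. Nachr. 283 (2010), 392--442.

\bibitem{bchyy} F. Bu, Y. Chen, T. Hyt\"onen, D. Yang and W. Yuan, Real-variable theory of matrix-weighted multi-parameter Besov--Triebel--Lizorkin-type spaces, arXiv:2603.25137.

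\bibitem{bhyy} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Besov--Triebel--Lizorkin-type spaces with matrix $A_\infty$ weights, arXiv:2501.03050.

\bibitem{cs} A. Carbery and A. Seeger, $H^p$- and $L^p$-variants of multiparameter Calder\'on--Zygmund theory, Trans. Amer. Math. Soc. 334 (1992), 719--747.

\bibitem{ca} L. Carleson, A counterexample for measures bounded on $H^p$ for the bi-disc, Mittag-Leffler Report No. 7, 1974.

\bibitem{cf} S.-Y. A. Chang and R. Fefferman, A continuous version of duality of $H^1$ with BMO on the bidisc, Ann. of Math. 112 (1980), 179--201.

\bibitem{cv} W. S. Cohn and I. E. Verbitsky, Factorization of tent spaces and Hankel operators, J. Funct. Anal. 175 (2000), 308--329.

\bibitem{cms} R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{clr} J. M. Conde Alonso, E. Lorist and G. Rey, Cancellative sparse domination, arXiv:2603.08446.

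\bibitem{dhlw} Y. Ding, Y. Han, G. Lu and X. Wu, Boundedness of singular integrals on multiparameter weighted Hardy spaces $H^p_w(\rr^n\times\rr^m)$, Potential Anal. 37 (2012), 31--56.

\bibitem{f87} R. Fefferman, Harmonic analysis on product spaces, Ann. of Math. 126 (1987), 109--130.

\bibitem{fs} R. Fefferman and E. M. Stein, Singular integrals on product spaces, Adv. in Math. 45 (1982), 117--143.

\bibitem{gs} R. F. Gundy and E. M. Stein, $H^p$ theory for the poly-disc, Proc. Nat. Acad. Sci. U.S.A. 76 (1979), 1026--1029.

\bibitem{hyz} Z. He, D. Yang and T. Zheng, Product Hardy spaces on spaces of homogeneous type: discrete product Calder\'on-type reproducing formula, atomic characterization, and product Calder\'on--Zygmund operators, arXiv:2602.17031.

\bibitem{j86} J.-L. Journ\'e, A covering lemma for product spaces, Proc. Amer. Math. Soc. 96 (1986), 593--598.

\bibitem{j88} J.-L. Journ\'e, Two problems of Calder\'on--Zygmund theory on product-spaces, Ann. Inst. Fourier 38 (1988), 111--132.

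\bibitem{lee} M.-Y. Lee, Boundedness of Calder\'on--Zygmund operators on weighted product Hardy spaces, J. Operator Theory 72 (2014), 115--133.

\bibitem{lby} B. Li, M. Bownik and D. Yang, Littlewood--Paley characterization and duality of weighted anisotropic product Hardy spaces, J. Funct. Anal. 266 (2014), 2611--2661.

\bibitem{lbyz} B. Li, M. Bownik, D. Yang and Y. Zhou, Anisotropic singular integrals in product spaces, Sci. China Math. 53 (2010), 3163--3178; arXiv:0903.4720.

\bibitem{lz} G. Lu and Y. Zhu, Singular integrals and weighted Triebel--Lizorkin and Besov spaces of arbitrary number of parameters, Acta Math. Sin. (Engl. Ser.) 29 (2013), 39--52.

\bibitem{pe} J. Peetre, On spaces of Triebel--Lizorkin type, Ark. Mat. 13 (1975), 123--130.

\bibitem{pi} J. Pipher, Journ\'e's covering lemma and its extension to higher dimensions, Duke Math. J. 53 (1986), 683--690.

\bibitem{st} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture Notes in Math. 1381, Springer, Berlin, 1989.

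\end{thebibliography}

\end{document}
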